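\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfi}{{\mathbf i}}
\newcommand{\bfU}{{\mathbf U}}
\newcommand{\Ui}{{\mathbf U}^{\imath}_{\mathbf m}(n)}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\scR}{{\mathscr R}}
\newcommand{\scK}{{\mathscr K}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\afH}{{\mathcal H}_{\vartriangle}}
\newcommand{\fD}{{\mathfrak D}_{\vartriangle}(n)}
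\newcommand{\sfK}{{\mathsf K}}
\newcommand{\sfT}{{\mathsf T}}
\newcommand{\og}{\omega}
\newcommand{\Og}{\Omega}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Quantum symmetric pairs of higher order]{Quantum symmetric pairs of higher order and the cyclotomic Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the duality between quantum symmetric pairs and Hecke algebras of type $B$ to Ariki--Koike algebras of every level $m$. We construct a subalgebra of $\bfU_v(\gl_{mn})$ which is a coideal for a Belavin--Drinfeld twist of the comultiplication. For transcendental $v$ and arbitrary nonzero cyclotomic parameters, it is a truncated quantum loop algebra and is in Schur--Weyl duality with the Ariki--Koike algebras. The $K$-matrix and the twist exist over any commutative ring. As an application, we prove the conjecture of Deng, Du and Yang on the number of central generators needed to obtain all slim cyclotomic $q$-Schur algebras, with the optimal bound $\lfloor m/2\rfloor$.
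\end{abstract}

\maketitle

\section{Introduction}

In Jimbo's quantum Schur--Weyl duality \cite{Ji}, the generators of the Hecke algebra of $\fS_r$ act on adjacent tensor factors through the standard $R$-matrix. For the Hecke algebra of type $B$, the extra generator acts on the first factor through a $K$-matrix, that is, a solution of the reflection equation. The centraliser is then governed by a coideal subalgebra of $\bfU_v(\gl_N)$. This duality for quantum symmetric pairs was developed by Bao--Wang \cite{BW} and Bao--Kujawa--Li--Wang \cite{BKLW}. The two Hecke algebras are the cases $m=1,2$ of the Ariki--Koike algebra $\sH_\bfm(r)$ attached to $\mathbb Z_m\wr\fS_r$ \cite{AK}.

The dualities known for general $m$ have a different form. They use a Levi subalgebra \cite{ATY,SS}, a quantum loop algebra \cite{LR,DDY}, or a shifted quantum affine algebra (see \cite{KW}). Deng, Du and Yang \cite{DDY} studied the slim cyclotomic $q$-Schur algebra $\sS_\bfm(n,r)$ and observed that it becomes a Schur algebra of \cite{BKLW} when $m=2$. They asked for a quantum algebra of finite type to replace quantum affine $\gl_n$ in level $m$. As a first step, they conjectured that a bounded number of the central generators of quantum affine $\gl_n$ suffices for all $r$.

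There is an obstruction to a direct generalisation of the type $B$ picture. By Mudrov's classification \cite{Mu}, an invertible $K$-matrix for the standard $R$-matrix has at most two distinct eigenvalues. In this paper, we show that the obstruction disappears when the standard $R$-matrix is twisted.

Put $N=mn$, and let $f$ be the polynomial of degree $m$ defining $\sH_\bfm(r)$. Over any commutative ring, we identify the tensor space of \cite{DDY} with $V^{\ot r}$, where $V$ is free of rank $N$. The generators act through a generalised Cremmer--Gervais $R$-matrix and a $K$-matrix, which is the direct sum of $n$ companion matrices of $f$. A twist $J$ relates this $R$-matrix to the standard one, and makes the algebras $\sS_\bfm(n,r)$ into a coideal in the ordinary $q$-Schur algebras $\sS_q(N,r)$ (Theorem \ref{twist}).

For transcendental $v$, we then construct a subalgebra
$$\Ui\subseteq\bfU_v(\gl_N)$$
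which is a coideal for the twisted comultiplication (Theorem \ref{coideal}). No completion is involved. The subalgebra is the image of a level $m$ analogue of Jimbo's evaluation homomorphism, from the quantum loop algebra of $\gl_n$ to $\bfU_v(\gl_{mn})$. It has a finite presentation and a PBW basis (Theorem \ref{PBW}), and it is in Schur--Weyl duality with $\sH_\bfm(r)$ for all $n,r$ and all nonzero cyclotomic parameters (Theorem \ref{duality}). For $f=z^m-1$ it quantises the fixed subalgebra of an automorphism of $\gl_N$ of order $m$, which explains our title. Finally, we prove the conjecture of Deng, Du and Yang and find the best bound (Theorem \ref{conj}). These results on $\Ui$ are not claimed for algebraic $v$.

Several ingredients have a history. For $n=1$ our $R$-matrix is that of Cremmer--Gervais \cite{CG}; for its realisation on polynomials of bounded degree, see \cite{EH}. Twists for arbitrary Belavin--Drinfeld triples were constructed by other methods in \cite{ESS,IO}. The reflection equation for the Cremmer--Gervais matrix with $N=3$ was solved in \cite{MY}, and Kalmykov \cite{Ka} related the rational Cremmer--Gervais matrix to the principal $W$-algebra. The passage from a $K$-matrix to a coideal goes back to Noumi \cite{No}. Our proof of the double centraliser property deforms Vust's theorem, following the idea of Brundan--Kleshchev \cite{BK} for degenerate cyclotomic Hecke algebras.

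The paper is arranged as follows. In Section 2, we find the $R$-matrix and the $K$-matrix. In Section 3, we obtain the twist by comparing two models of the affine tensor space. The coideal subalgebra is constructed in Section 4, and the duality is proved in Section 5. Section 6 is devoted to the conjecture.

\section{Cyclotomic tensor spaces and the reflection equation}

Let $\scR$ be a commutative ring with invertible elements $v,u_1,\ldots,u_m$. Put
$$q=v^2,\quad \zeta=v-v^{-1},\quad \bfm=(u_1,\ldots,u_m),\quad f(z)=\prod_{i=1}^m(z-u_i).$$
The affine Hecke algebra $\afH(r)$ is generated by $T_1,\ldots,T_{r-1}$ and commuting invertible elements $X_1,\ldots,X_r$, subject to the braid relations and
$$(T_i-v)(T_i+v^{-1})=0,\quad T_iX_iT_i=X_{i+1},\quad T_iX_j=X_jT_i\ \ (j\ne i,i+1).$$
Let $\sH(r)$ be the subalgebra generated by the $T_i$, and let $\sH_\bfm(r)=\afH(r)/\langle f(X_1)\rangle$. The generator denoted by $T_i$ in \cite{DDF,DDY} is our $vT_i$. We turn the right modules of those works into left modules by the anti-automorphism fixing the generators.

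The monomials $X^\bfa$, $\bfa\in\mathbb Z^r$, form a basis of $\afH(r)$ as a right $\sH(r)$-module. Those with $0\le a_i<m$ form a basis of $\sH_\bfm(r)$ as a right $\sH(r)$-module \cite[Thm 3.10]{AK}. For a Laurent polynomial $g$ in the $X_j$, we have
\begin{equation}\label{Bern}
T_kg=(s_kg)T_k+\zeta X_{k+1}\frac{g-s_kg}{X_{k+1}-X_k}.
\end{equation}

Fix $n\ge1$ and put $N=mn$. Let $\Og$ be the free $\scR$-module with basis $\og_i$, $i\in\mathbb Z$, and define $z\og_i=\og_{i+n}$. Let
$$E=\langle\og_1,\ldots,\og_n\rangle,\qquad V=\langle\og_1,\ldots,\og_N\rangle=\bigoplus_{0\le a<m}z^aE.$$
Then $\Og^{\ot r}=E^{\ot r}[z_1^{\pm1},\ldots,z_r^{\pm1}]$, where $z_k$ is $z$ acting on the $k$-th factor. Let $\sfK\in\End(V)$ be multiplication by $z$ on $V\cong\Og/f(z)\Og$.

The standard $R$-matrix on $\Og\ot\Og$ is given by
$$S(\og_i\ot\og_j)=\begin{cases}\og_j\ot\og_i+\zeta\,\og_i\ot\og_j,&\text{if }i<j;\\
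v\,\og_i\ot\og_i,&\text{if }i=j;\\ \og_j\ot\og_i,&\text{if }i>j.\end{cases}$$
We write $S_k$ for $S$ acting on the factors $k,k+1$. Letting $T_k$ act as $S_k$ makes $E^{\ot r}$ the direct sum of the $q$-permutation modules of $\sH(r)$ indexed by the compositions of $r$ into $n$ parts. Hence the \emph{slim cyclotomic $q$-Schur algebra} of \cite{DDY} is
$$\sS_\bfm(n,r)=\End_{\sH_\bfm(r)}\big(\sH_\bfm(r)\ot_{\sH(r)}E^{\ot r}\big).$$
By \cite[Thm 4.8]{DDY}, it has a finite basis which is compatible with base change. The $q$-Schur algebra $\sS_q(N,r)$ is the centraliser of the $S_k$ on $V^{\ot r}$. It is also $\scR$-free.

Identify $\afH(r)\ot_{\sH(r)}E^{\ot r}$ with $\Og^{\ot r}$ by $X^\bfa\ot e\mapsto z^\bfa e$. Then $X_k$ acts as $z_k$. By \eqref{Bern}, $T_k$ acts as $R_k$ for a single operator $R$ on $\Og\ot\Og$. Explicitly, for $e\in E\ot E$ and a Laurent polynomial $g(z_1,z_2)$,
\begin{equation}\label{Rpol}
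\begin{aligned}
R(ge)&=(s_1g)\,Se+\zeta z_2(\partial g)e,\\
R^{-1}(ge)&=(s_1g)\,S^{-1}e+\zeta z_1(\partial g)e,
\end{aligned}
\qquad \partial g=\frac{g-s_1g}{z_2-z_1}.
\end{equation}
Let $\delta=1$ if $i\equiv j\pmod n$ and $\delta=0$ otherwise. Expanding $\partial g$ for a monomial $g$ gives
\begin{equation}\label{Rbasis}
R(\og_i\ot\og_j)=\begin{cases}
v^{\delta}\og_j\ot\og_i+\zeta\sum_{i\le k<j}\og_k\ot\og_{i+j-k},&\text{if }i\le j;\\[2pt]
v^{-\delta}\og_j\ot\og_i-\zeta\sum_{j<k<i}\og_k\ot\og_{i+j-k},&\text{if }i>j,\end{cases}
\end{equation}
where both sums run over $k\equiv i\pmod n$. In particular, $R$ preserves $V\ot V$.

\begin{Prop}\label{RK}
There is an isomorphism $\sH_\bfm(r)\ot_{\sH(r)}E^{\ot r}\cong V^{\ot r}$ under which $T_k$ acts as $R_k$ and $X_1$ acts as $\sfK_1=\sfK\ot1^{\ot(r-1)}$. In particular, the reflection equation
$$R\,\sfK_1R\,\sfK_1=\sfK_1R\,\sfK_1R$$
holds on $V\ot V$.
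\end{Prop}

\begin{proof}
The module in question is $\Og^{\ot r}/I_r$, where $I_r=\afH(r)f(X_1)\Og^{\ot r}$. The Ariki--Koike basis shows that
\begin{equation}\label{split}
\Og^{\ot r}=V^{\ot r}\oplus I_r.
\end{equation}
The $R_k$ preserve $V^{\ot r}$, and $(z_1-\sfK_1)V^{\ot r}\subseteq f(z_1)\Og^{\ot r}\subseteq I_r$. This proves the first assertion. The reflection equation is the relation $X_2X_1=X_1X_2$.
\end{proof}

\begin{Rem}
In terms of matrix units, the composite of $R$ with the flip is a diagonal operator plus
$$\zeta\sum_{a<b}e_{ba}\ot e_{ab}+\zeta\sum_{a<b,\ l\ge1}\big(e_{ba}\ot e_{a+ln,b+ln}-e_{a+ln,b+ln}\ot e_{ba}\big),$$
with all indices between $1$ and $N$. Thus $R$ quantises the Belavin--Drinfeld structure \cite{BD} given by the shift $\alpha_i\mapsto\alpha_{i+n}$ of simple roots.
\end{Rem}

\section{An integral Belavin--Drinfeld twist}

Put $\pi=X_1T_1\cdots T_{r-1}$. Recall that $\afH(r)$ is also presented by $\sH(r)$ and $\pi^{\pm1}$, with relations $\pi T_i=T_{i+1}\pi$ $(i\le r-2)$ and $\pi^2T_{r-1}=T_1\pi^2$. Moreover, $\pi^r=X_1\cdots X_r$. Since $S$ commutes with $z\ot z$, the formulas
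$$T_k\mapsto S_k,\qquad \pi(w_1\ot\cdots\ot w_r)=zw_r\ot w_1\ot\cdots\ot w_{r-1}$$
define a second action of $\afH(r)$ on $\Og^{\ot r}$; compare \cite{Gr}. Denote this module by $\Og_r^{\rm st}$. The inclusion of $E^{\ot r}$ in $\Og_r^{\rm st}$ is $\sH(r)$-linear, so it extends to an $\afH(r)$-homomorphism
$$\Phi_r:\Og^{\ot r}\longrightarrow\Og_r^{\rm st}.$$
Call $\og_\bfi=\og_{i_1}\ot\cdots\ot\og_{i_r}$ \emph{increasing} if $i_1\le\cdots\le i_r$.

\begin{Lem}\label{Phi}
\begin{itemize}
\item[(1)] $\Phi_r$ fixes $z^\bfa e$ whenever $e\in E^{\ot r}$ and $0\le a_1\le\cdots\le a_r$.
\item[(2)] The increasing tensors in $V^{\ot r}$ generate it under the $R_k$, and also under the $S_k$.
\item[(3)] $\Phi_r$ restricts to an automorphism of $V^{\ot r}$ with $\Phi_rR_k=S_k\Phi_r$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) We may take $e$ to be a basis tensor. Then $z^\bfa e$ is reached from $e$, through tensors of the same kind, by applying elements $X_{k+1}\cdots X_r$ with $0\le k<r$. It suffices to show that, on such tensors, this element acts as $z_{k+1}\cdots z_r$ in $\Og_r^{\rm st}$ too. We have $X_{k+1}\cdots X_r=\gamma^{r-k}$, where
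$$\gamma=X_{k+1}T_{k+1}\cdots T_{r-1}=T_k\cdots T_1\pi.$$
If $w$ is a basis tensor with $k$ factors, all of whose indices are less than $j+n$, then $\gamma(w\ot w'\ot\og_j)=w\ot\og_{j+n}\ot w'$ in $\Og_r^{\rm st}$. Since $\bfa$ is weakly increasing, this formula applies $r-k$ times in succession and gives the claim.

(2) Suppose $i_k>i_{k+1}$. Then $S_k^{-1}\og_{\bfi s_k}=\og_\bfi$. By \eqref{Rbasis}, $R_k^{-1}\og_{\bfi s_k}$ is a unit multiple of $\og_\bfi$ plus tensors in $V^{\ot r}$ whose indices have a smaller sum of squares. Use induction on this sum, and then on the number of inversions.

(3) By (1) and (2), $\Phi_r$ maps $V^{\ot r}$ onto itself. A surjective endomorphism of a finitely generated $\scR$-module is bijective.
\end{proof}

It is convenient to treat all $r$ at once. Let $\sE=\prod_{r\ge0}\End(V^{\ot r})$. For $a=(a_r)\in\sE$, define
$$\Delta(a)=(a_{r+s})_{r,s}\in\prod_{r,s\ge0}\End(V^{\ot r})\ot\End(V^{\ot s}).$$
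On $\prod_r\sS_q(N,r)$ this is the usual comultiplication of the completed quantum $\gl_N$. Put
$$\Phi=(\Phi_r)\in\sE,\qquad J=(J_{r,s})=\Delta(\Phi)(\Phi\ot\Phi)^{-1}.$$

\begin{Thm}\label{twist}
Over any commutative ring $\scR$, the following hold.
\begin{itemize}
\item[(1)] $J_{r,s}\in\sS_q(N,r)\ot\sS_q(N,s)$, and $J$ is a twist:
$$(\Delta\ot1)(J)\,(J\ot1)=(1\ot\Delta)(J)\,(1\ot J).$$
Conjugation by $\Phi$ carries $\Delta$ to $\Delta^J=J^{-1}\Delta(\cdot)J$.
\item[(2)] Conjugation by $\Phi_r$ embeds $\sS_\bfm(n,r)$ in $\sS_q(N,r)$. With these embeddings, the $(r,s)$-component of $\Delta^J$ restricts to
$$\sS_\bfm(n,r+s)\longrightarrow\sS_\bfm(n,r)\ot\sS_q(N,s).$$
\end{itemize}
\end{Thm}

\begin{proof}
By Lemma \ref{Phi}(3), $J_{r,s}$ commutes with the $S_k$ for $k\ne r$. Since $\End(V^{\ot r})$ and $\sS_q(N,s)$ are free, the centraliser of these operators is $\sS_q(N,r)\ot\sS_q(N,s)$. Both sides of the twist equation have components $\Phi_{r+s+t}(\Phi_r\ot\Phi_s\ot\Phi_t)^{-1}$. The last assertion of (1) follows from the definition of $J$.

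By Proposition \ref{RK}, $\sS_\bfm(n,r)$ is the centraliser of $\sfK_1$ and the $R_k$. This gives the embedding. An element of $\sS_\bfm(n,r+s)$ commutes in particular with $\sfK_1$ and the $R_k$, $k\ne r$. Each of these acts only on the first $r$ factors or only on the last $s$ factors, so the same freeness argument proves (2).
\end{proof}

\section{The coideal subalgebra $\Ui$}

\emph{From now on, $\scR=\scK$ is a field of characteristic zero in which $v$ is transcendental over $\mathbb Q$.} The $u_i\in\scK^\times$ are arbitrary.

A family of linear maps $V\ot V^{\ot r}\to V^{\ot r}\ot V$, $r\ge0$, has a \emph{matrix} $(a_{ij})$ over $\sE$, defined by
$$\og_j\ot w\longmapsto\sum_i a_{ij}w\ot\og_i.$$
We use the same term whether the distinguished factor $V$ is first or last on either side. Composition corresponds to multiplication of matrices. For a matrix $A$ over $\sE$, write $A_{(1)}=(a_{ij}\ot1)$ and $A_{(2)}=(1\ot a_{ij})$.

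Let $L^\pm=(\ell^\pm_{ij})$ be the matrix of $S_r^{\pm1}\cdots S_1^{\pm1}$. Then $L^+$ is lower triangular, $L^-$ is upper triangular, and $\ell^\pm_{ii}=k_i^{\pm1}$. Here $k_i$ multiplies a basis tensor by $v^a$ if $\og_i$ occurs in it $a$ times. The $\ell^\pm_{ij}$ are the generators of $\bfU_v(\gl_N)$ given in \cite{FRT}, acting on all tensor powers of $V$. This action is faithful (see \cite{BLM}), so we identify $\bfU_v(\gl_N)$ with the subalgebra of $\sE$ that they generate.

Similarly, let $G^\pm$ be the matrix of $R_r^{\pm1}\cdots R_1^{\pm1}$. Let $\bfU_R\subseteq\sE$ be generated by the entries of $G^+$, $G^-$ and their inverses. Since $\Delta(G^\pm)=G^\pm_{(2)}G^\pm_{(1)}$, we have $\Delta(\bfU_R)\subseteq\bfU_R\ot\bfU_R$. Thus $\bfU_R$ is a bialgebra, the quantum enveloping algebra attached to $R$.

\begin{Prop}\label{finite}
There are matrices $P,Q$, invertible over $\bfU_v(\gl_N)$, such that
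$$\Phi\,G^\pm\Phi^{-1}=P^{-1}L^\pm Q.$$
Hence $\Phi\bfU_R\Phi^{-1}$ is a subalgebra of $\bfU_v(\gl_N)$, and is a bialgebra under $\Delta^J$.
\end{Prop}

\begin{proof}
Let $P$ and $Q$ be the matrices of the families $J_{r,1}$ and $J_{1,r}$. We have
$$\Phi_{r+1}=J_{r,1}(\Phi_r\ot1)=J_{1,r}(1\ot\Phi_r),$$
so the displayed formula follows from $\Phi_{r+1}R_k=S_k\Phi_{r+1}$. It remains to compute $P$ and $Q$.

If $j>N-n$, then $\Phi_{r+1}(w\ot\og_j)=\Phi_r(w)\ot\og_j$ for $w\in V^{\ot r}$. Indeed, this holds for increasing $w$ by Lemma \ref{Phi}(1), and both sides are $\sH(r)$-linear in $w$. Thus $P_{ij}=\delta_{ij}$ for these $j$. For $j\le N-n$, write $w\ot\og_j=X_{r+1}^{-1}(w\ot\og_{j+n})$. On $\Og_{r+1}^{\rm st}$, the element $X_{r+1}^{-1}$ acts as $\pi^{-1}(S_r\cdots S_1)^{-1}$. Therefore
$$P_{ij}=\sum_k\big((L^+)^{-1}\big)_{i+n,k}\,P_{k,j+n}\qquad(j\le N-n),$$
where an entry with an index outside $[1,N]$ is zero.

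In the same way, $Q_{ij}=\delta_{ij}$ for $j\le n$. Since $X_1$ acts on $\Og_{r+1}^{\rm st}$ as $\pi S_r^{-1}\cdots S_1^{-1}$, we obtain
$$Q_{ij}=\sum_k\ell^-_{i-n,k}\,Q_{k,j-n}\qquad(j>n).$$
By induction, $P$ is lower triangular and $Q$ is upper triangular, with entries in $\bfU_v(\gl_N)$. Their diagonal entries are monomials in the $k_i^{-1}$, so both are invertible.
\end{proof}

Let $M$ be the matrix of $X_{r+1}$ acting on the $\sH_\bfm(r+1)$-module $V^{\ot r}\ot V$. Since $X_{r+1}=T_r\cdots T_1X_1T_1\cdots T_r$, we have
\begin{equation}\label{M}
M=G^+\sfK\,(G^-)^{-1},\qquad \Delta(M)=G^+_{(2)}M_{(1)}(G^-_{(2)})^{-1}.
\end{equation}
We will show that $M$ is a block companion matrix.

Consider the intertwiners
$$\varphi_k=T_k-\zeta\frac{X_{k+1}}{X_{k+1}-X_k},$$
acting on $E^{\ot(r+1)}\ot\scK(z_1,\ldots,z_{r+1})$. They satisfy the braid relations, and $\varphi_kg=(s_kg)\varphi_k$. Put
$$S(y,x)=S-\zeta\frac{x}{x-y}=S^{-1}-\zeta\frac{y}{x-y}.$$
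By \eqref{Rpol}, $\varphi_k$ exchanges the variables $z_k,z_{k+1}$ and then applies $S_k(z_k,z_{k+1})$ to $E^{\ot(r+1)}$. Write $x=z_{r+1}$ and $\varphi=\varphi_r\cdots\varphi_1$. For $w\in\Og^{\ot r}$ and $1\le j\le n$, it follows that
$$\varphi(\og_j\ot w)=\sum_{i=1}^n t_{ij}(x)w\ot\og_i,$$
where $\sfT(x)=(t_{ij}(x))$ is the $n\times n$ matrix of
\begin{equation}\label{mono}
S_r(z_r,x)\cdots S_1(z_1,x):E\ot E^{\ot r}\longrightarrow E^{\ot r}\ot E,
\end{equation}
extended linearly in the $z_k$.

Let $\sfT^0(x)$ and $\sfT^\infty(x)$ be its expansions at $x=0$ and $x=\infty$. Their coefficients commute with $\afH(r)$, because $\varphi T_{k+1}=T_k\varphi$. Hence these coefficients act on $\Og^{\ot r}/I_r=V^{\ot r}$ as elements of $\sS_\bfm(n,r)$. The braid relations for the $\varphi_k$ also give the usual relation
\begin{equation}\label{RTT}
(xS^{-1}-yS)\,\sfT_1(x)\sfT_2(y)=\sfT_1(y)\sfT_2(x)\,(xS^{-1}-yS),
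\end{equation}
where the subscripts refer to the two factors of $E\ot E$.

The constant terms $D^+=\sfT(0)$ and $D^-=\sfT(\infty)$ are the matrices $L^\pm$ for $\gl_n$. They act on $z^\bfa e$ through $e\in E^{\ot r}$. Write $d_i^{\pm1}$ for their diagonal entries.

\begin{Prop}\label{companion}
On $V^{\ot r}$, the series $f(x)\sfT^0(x)$ and $f(x)\sfT^\infty(x)$ are equal to the same polynomial
$$B(x)=B_0+B_1x+\cdots+B_mx^m,$$
with $B_0=f(0)D^+$ and $B_m=D^-$. In $n\times n$ blocks,
$$M=\begin{pmatrix}0&\cdots&0&-B_0B_m^{-1}\\ 1&&&-B_1B_m^{-1}\\ &\ddots&&\vdots\\ &&1&-B_{m-1}B_m^{-1}\end{pmatrix}.$$
\end{Prop}

\begin{proof}
By telescoping,
\begin{align*}
T_r\cdots T_1-\varphi&=\sum_{k=1}^r\varphi_r\cdots\varphi_{k+1}(T_k-\varphi_k)T_{k-1}\cdots T_1\\
&=\zeta\sum_{k=1}^r\frac{X_{r+1}}{X_{r+1}-X_k}\,T_{k-1}\cdots T_1\,\varphi_r\cdots\varphi_{k+1}.
\end{align*}
Apply this to $f(X_1)(\og_j\ot w)$. In the $k$-th term, $f(X_1)$ commutes with $\varphi_r\cdots\varphi_{k+1}$, and the only denominators are of the form $x-z_l$. Hence, when this term is expanded at $x=0$ or at $x=\infty$, all its coefficients lie in $I_r\ot E$.

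Since $\varphi f(X_1)=f(X_{r+1})\varphi$, both expansions of $f(x)\sum_it_{ij}(x)w\ot\og_i$ are congruent, coefficientwise modulo $I_r\ot E$, to
$$T_r\cdots T_1f(X_1)(\og_j\ot w)\in I_{r+1}.$$
The expansion at $0$ has no negative powers of $x$, and that at $\infty$ has no powers above $m$. This proves the first assertion.

As $I_r\ot\Og\subseteq I_{r+1}$, we have also shown that $\sum_{a=0}^mz_{r+1}^aB_a\eta\in I_{r+1}$ for $\eta\in V^{\ot r}\ot E$. Thus
$$z_{r+1}^m\eta\equiv-\sum_{a<m}z_{r+1}^aB_aB_m^{-1}\eta\pmod{I_{r+1}}.$$
By \eqref{split}, this gives the last block column of $M$. In the other columns, multiplication by $z_{r+1}$ does not leave $V^{\ot(r+1)}$.
\end{proof}

\begin{Def}
Let $\Ui$ be the subalgebra of $\prod_r\sS_\bfm(n,r)$ generated by the entries of $B_0,\ldots,B_m$.
\end{Def}

\begin{Thm}\label{coideal}
The algebra $\Ui$ is a right coideal subalgebra of $\bfU_R$:
$$\Ui\subseteq\bfU_R,\qquad\Delta(\Ui)\subseteq\Ui\ot\bfU_R.$$
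Conjugation by $\Phi$ embeds it in $\bfU_v(\gl_N)$ as a right coideal for $\Delta^J$.
\end{Thm}

\begin{proof}
We first show that $D^+$ is the first diagonal block of $G^+$, and $D^-$ is the last diagonal block of $G^-$. Take $g$ in \eqref{Rpol} to be a polynomial of degree less than $m$ in each variable. The term $z_2\partial g$ is divisible by $z_2$. So, under $R_r\cdots R_1$, the distinguished factor can end in degree $0$ only if it starts in degree $0$ and the term $(s_1g)Se$ is taken at every step. This gives $D^+$. Likewise, $z_1\partial g$ has degree less than $m-1$ in $z_2$, which gives the assertion for $D^-$.

The entries of $(D^-)^{-1}$ lie in the algebra generated by those of $D^\pm$, since these matrices are triangular with mutually inverse diagonals. By Proposition \ref{companion}, $\Ui$ is therefore generated by the entries of $D^\pm$ and $M$. The theorem now follows from \eqref{M}, the identity $\Delta(D^\pm)=D^\pm_{(2)}D^\pm_{(1)}$, and Proposition \ref{finite}.
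\end{proof}

In its $RTT$ presentation (see \cite{DF}), the quantum loop algebra $\bfU_v(L\gl_n)$ is generated by the coefficients of two matrix series. They act on $\Og^{\ot r}$ as $\sfT^0(x)$ and $\sfT^\infty(x)$. We obtain the following consequence.

\begin{Coro}
Sending these two series to the expansions of $f(x)^{-1}\Phi B(x)\Phi^{-1}$ defines an algebra homomorphism
$${\rm ev}_\bfm:\bfU_v(L\gl_n)\longrightarrow\bfU_v(\gl_{mn})$$
with image $\Phi\,\Ui\Phi^{-1}$.
\end{Coro}

For $m=1$ we have $B(x)=xL^--u_1L^+$, and this is Jimbo's evaluation homomorphism.

\begin{Example}
Let $m=2$ and $n=1$. Then $P={\rm diag}(k_2^{-1},1)$ and $Q={\rm diag}(1,k_1^{-1})$. By \eqref{M} and Proposition \ref{finite},
$$\Phi M\Phi^{-1}=\begin{pmatrix}0&-u_1u_2k_1^2k_2^2\\1&b\end{pmatrix},$$
where
$$b=(u_1+u_2)k_2^2-k_2\ell^-_{12}k_2-u_1u_2\,\ell^+_{21}k_1k_2.$$
This has the familiar form of the generator of the rank one quantum symmetric pair.
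\end{Example}

\section{The cyclotomic Schur--Weyl duality: the coideal form}

Define operators $\theta_{ij}^{(s)}$ on $\Og^{\ot r}$, for $1\le i,j\le n$ and $s\ge0$, by
\begin{gather*}
\sfT^\infty(x)=D^--\zeta\sum_{s\ge1}\big(\theta^{(s)}_{ij}\big)x^{-s},\\
\theta^{(0)}_{ij}=\frac{D^+_{ij}-D^-_{ij}}{\zeta}\quad(i\ne j),\qquad\theta^{(0)}_{ii}=\frac{d_i-1}{v-1}.
\end{gather*}
They act on $V^{\ot r}$ as elements of $\Ui$. Those with $s<m$, together with the $d_i^{-1}$, generate $\Ui$.

Let $\sO$ be a valuation ring of $\scK$ which contains $\mathbb Q[v]$ and whose maximal ideal $\mathfrak p$ contains $v-1$. Such a ring exists because $v$ is transcendental. Its residue field $\Bbbk$ has characteristic zero. Call an operator \emph{regular} if its entries in the tensor basis lie in $\sO$, and call its reduction modulo $\mathfrak p$ its \emph{limit}.

\begin{Lem}\label{limit}
\begin{itemize}
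\item[(1)] The operator $\theta^{(s)}_{ij}$ is a homogeneous polynomial of degree $s$ in $z_1,\ldots,z_r$ with coefficients in $\End(E^{\ot r})$. It is defined over $\mathbb Z[v^{\pm1}]$, and its limit is the action of $e_{ji}z^s\in\gl_n[z]$.
\item[(2)] Suppose that all $u_i\in\sO$, and let $\bar f,\bar\sfK$ be the reductions of $f,\sfK$. Then the $\theta^{(s)}_{ij}$ with $s<m$ are regular on $V^{\ot r}$. Their limits are the actions of the basis elements $e_{ji}z^s$ of
$$\mathfrak a=\gl_n\big(\Bbbk[z]/(\bar f)\big),$$
the centraliser of $\bar\sfK$ in $\gl_N(\Bbbk)$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Expand \eqref{mono} using $S(y,x)=S^{-1}-\zeta\sum_{s\ge1}(y/x)^s$. For $s\ge1$, only the terms containing one explicit factor $\zeta$ contribute to the limit. In such a term, $S_k^{-1}$ is replaced by $z_k^s$ for one $k$, and the remaining factors become flips. It sends $\og_j\ot e$ to $\sum_iz_k^s(e_{ji})_ke\ot\og_i$. Summing over $k$ proves the claim. For $s=0$ and $i\ne j$, expand $S=S^{-1}+\zeta$ in the same way. The case of $\theta^{(0)}_{ii}$ is clear.

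(2) The class of $z^\bfa e$ in $V^{\ot r}$ is $X^\bfa e$. By Proposition \ref{RK}, $X_k$ is regular, and its limit is $\bar\sfK$ acting on the $k$-th factor. Now apply (1).
\end{proof}

If $f=z^m-1$, then $\mathfrak a\cong\gl_n^{\oplus m}$ is the fixed subalgebra of conjugation by $\bar\sfK$, an automorphism of order $m$.

For the proofs below, a different limit is more useful. For $c\in\scK^\times$, the map $z^\bfa e\mapsto c^{a_1+\cdots+a_r}z^\bfa e$ commutes with the $R_k$. It identifies the tensor spaces for $\bfm$ and $c^{-1}\bfm$, and it rescales $X_k$, $B_a$ and $\theta^{(s)}_{ij}$ by powers of $c$. In proving the next two theorems, we may therefore assume that
\begin{equation}\label{small}
u_1,\ldots,u_m\in\mathfrak p,\quad\text{so that }\bar f=z^m.
\end{equation}

\begin{Thm}\label{PBW}
\begin{itemize}
\item[(1)] Order the elements $\theta^{(s)}_{ij}$ with $0\le s<m$, omitting the $\theta^{(0)}_{ii}$. The products of an ordered monomial in these elements with $d_1^{\mu_1}\cdots d_n^{\mu_n}$, $\mu\in\mathbb Z^n$, form a basis of $\Ui$.
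\item[(2)] The algebra $\Ui$ is presented by the entries of $B_0,\ldots,B_m$, subject to the following relations: $B(x)$ satisfies \eqref{RTT}, $B_0$ is lower triangular, $B_m$ is upper triangular, and
$$(B_0)_{ii}(B_m)_{ii}=(B_m)_{ii}(B_0)_{ii}=f(0).$$
\end{itemize}
\end{Thm}

\begin{proof}
The relations hold by Proposition \ref{companion}. Consider first the graded $\sO$-algebra defined by \eqref{RTT} and the triangularity conditions alone. Modulo $\mathfrak p$, the operator $S$ is the flip, and \eqref{RTT} says precisely that the generators commute. By Nakayama's lemma, this algebra is spanned by the ordered monomials in any $\sO$-basis of the space of generators.

Since $f$ is monic, one such basis consists of the nonzero entries of $B_0$ and of the first $m$ coefficients of $B(x)/f(x)$ at infinity. Order it so that the pairs $(B_0)_{ii},(B_m)_{ii}$ come last. After extending scalars and imposing the remaining relations, we see that the products in (1) span the algebra presented in (2).

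It remains to prove that they are independent in $\Ui$. Given a nontrivial linear relation, multiply it on the right by a power of $d_1\cdots d_n$ to remove negative exponents. Substitute $d_i=1+(v-1)\theta^{(0)}_{ii}$. This gives a nontrivial relation between ordered monomials in all the $\theta^{(s)}_{ij}$, $s<m$. Scale it so that its coefficients lie in $\sO$ and one of them is a unit. By Lemma \ref{limit}(2) and the classical PBW theorem, its limit is a nonzero element of $U(\mathfrak a)$ annihilating every tensor power of $\Bbbk^N$. This is impossible, since $U(\gl_N)$ acts faithfully on their direct sum in characteristic zero.
\end{proof}

Thus $\Ui$ is the level $m$ truncation of the quantum loop algebra. It is a $q$-analogue of the truncated Yangian, which is the finite $W$-algebra for a nilpotent matrix with $n$ Jordan blocks of size $m$.

We now recall Vust's theorem in the form given in \cite[Thm 2.4]{BK}; see also \cite[\S6]{KP}. Let $\mathfrak a$ be the centraliser in $\gl_N$ of a nilpotent matrix $y$. On $(\Bbbk^N)^{\ot r}$, the image of $U(\mathfrak a)$ and the algebra generated by $\fS_r$ and $y\ot1^{\ot(r-1)}$ are each other's centralisers. The theorem is stated over $\mathbb C$. It holds over $\Bbbk$ because the data are defined over $\mathbb Q$ when $y$ is in Jordan form.

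\begin{Thm}\label{duality}
For all $m,n,r$ and all $u_1,\ldots,u_m\in\scK^\times$, both homomorphisms
$$\Ui\longrightarrow\End_{\sH_\bfm(r)}(V^{\ot r})=\sS_\bfm(n,r),\qquad\sH_\bfm(r)\longrightarrow\End_{\Ui}(V^{\ot r})$$
are surjective. Moreover, $\bfU_R$ maps onto $\End_{\sH(r)}(V^{\ot r})\cong\sS_q(N,r)$.
\end{Thm}

\begin{proof}
Assume \eqref{small}. Let $A$ and $H$ be the images of $\Ui$ and $\sH_\bfm(r)$. Let $\bar A$ be the image of $U(\mathfrak a)$, and let $\bar H$ be generated by $\fS_r$ and $\bar\sfK_1$. Denote centralisers by primes.

By Lemma \ref{limit} and Proposition \ref{RK}, $\bar A$ and $\bar H$ are spanned by limits of regular elements of $A$ and $H$, respectively. The rank of a matrix over $\sO$ cannot increase under reduction. Hence $\dim\bar A\le\dim A$ and $\dim A'\le\dim\bar A'$, and similarly for $H$. Since $A$ and $H$ commute, Vust's theorem gives
\begin{gather*}
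\dim\bar A\le\dim A\le\dim H'\le\dim\bar H'=\dim\bar A,\\
\dim\bar H\le\dim H\le\dim A'\le\dim\bar A'=\dim\bar H.
\end{gather*}
Therefore $A=H'$ and $H=A'$.

Finally, expand $R=R^{-1}+\zeta$ as in Lemma \ref{limit}. The entries of $(G^+-G^-)/\zeta$ are regular, and their limits are the actions of the matrix units of $\gl_N$. The last assertion follows by the same argument from classical Schur--Weyl duality.
\end{proof}

\section{The cyclotomic Schur--Weyl duality: central generators}

Let $n\ge2$. As in \cite[\S6]{DDY}, quantum affine $\gl_n$ is
$$\fD=\bfU_v(\widehat{\mathfrak{sl}}_n)\ot\scK[\mathsf c_s^+,\mathsf c_s^-\mid s\ge1],$$
where the first factor has generators $E_i,F_i,K_i^{\pm1}$ for $1\le i\le n$. It acts on $\Og^{\ot r}$, commuting with $\afH(r)$ \cite[\S\S3.3, 3.5]{DDF}. Our basis of $\Og$ differs from the one used there by $i\mapsto n+1-i$. The generators act by operators defined over $\mathbb Z[v^{\pm1}]$, with the following properties:
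\begin{itemize}
\item the $K_i$ act as the $d_i$, up to order, and $\mathsf c_s^\pm$ acts as $p_{\pm s}=\sum_kz_k^{\pm s}$;
\item for $i<n$, the $E_i,F_i$ act through $E^{\ot r}$, and their limits are Chevalley generators of $\mathfrak{sl}_n$;
\item $E_n$ and $F_n$ are linear forms in the $z_k$ and in the $z_k^{-1}$, respectively, with limits $e_{1n}z$ and $e_{n1}z^{-1}$.
\end{itemize}

Let $\fD^{(t)}$ be generated by $\bfU_v(\widehat{\mathfrak{sl}}_n)$ and the $\mathsf c^\pm_s$ with $s\le t$. Its action on $\Og^{\ot r}/I_r$ is a homomorphism
$$\xi^{(t)}_{r,\bfm}:\fD^{(t)}\longrightarrow\sS_\bfm(n,r).$$
The conjecture in \cite[Rems 6.4(2)]{DDY} is that one value of $t$ makes this map surjective for every $r$.

\begin{Thm}\label{conj}
If $t\ge\lfloor m/2\rfloor$, then $\xi^{(t)}_{r,\bfm}$ is surjective for all $r$ and all $\bfm\in(\scK^\times)^m$. If $t<\lfloor m/2\rfloor$, then it is not surjective for $\bfm=(1,\ldots,1)$ and $r=nm(m+1)/2$.
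\end{Thm}

For the proof, let $\sS^+_d$ be the space of homogeneous polynomials of degree $d$ in $z_1,\ldots,z_r$, with coefficients in $\End(E^{\ot r})$, which commute with the $R_k$. Define $\sS^-_d$ in the same way using the $z_k^{-1}$.

\begin{Lem}\label{graded}
For $d\le t$, the spaces $\sS_d^\pm$ lie in the image of $\fD^{(t)}$ in $\End(\Og^{\ot r})$.
\end{Lem}

\begin{proof}
We treat $\sS^+_d$; the other case is symmetric. It is the solution space of linear equations over $\mathbb Z[v^{\pm1}]$. At $v=1$ their solution space is the degree $d$ part of $(\gl_n[z]^{\ot r})^{\fS_r}$. In characteristic zero, this algebra of symmetric tensors is the image of $U(\gl_n[z])$.

Consider the homogeneous operators
$$E_i,\ F_i\ (i<n),\qquad (K_j-1)/(v-1),\qquad E_n,\qquad \mathsf c^+_s\ (s\ge1).$$
Their limits generate the Lie algebra $\gl_n[z]$. By the rank comparison used for Theorem \ref{duality}, the monomials of degree $d$ in these operators span $\sS^+_d$. All degrees are nonnegative, so such a monomial contains no $\mathsf c_s^+$ with $s>d$.
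\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{conj}]
Suppose that $t\ge\lfloor m/2\rfloor$, that is, $2t+1\ge m$. The entries of the coefficient of $x^{-d}$ in $\sfT^\infty(x)$ lie in $\sS^+_d$. Those of the coefficient of $x^d$ in $\sfT^0(x)$ lie in $\sS^-_d$. By Lemma \ref{graded} and Proposition \ref{companion}, the image of $\xi^{(t)}_{r,\bfm}$ contains the entries of $B_a$ whenever $a\le t$ or $a\ge m-t$. This covers all $a$, so the map is surjective by Theorem \ref{duality}.

Now suppose that $2t+2\le m$, and let $r=nm(m+1)/2$. We construct a homomorphism from $\sS_{(1,\ldots,1)}(n,r)$ to the dual numbers which takes values in $\scK$ on the image of $\xi^{(t)}_{r,\bfm}$, but not on the whole algebra.

Work first over $\scR=\scK[y_1^{\pm1},\ldots,y_m^{\pm1}]$, with parameters $\mathbf y=(y_1,\ldots,y_m)$. Over the fraction field, $\sH_{\mathbf y}(r)$ is split semisimple \cite{AK}. Let $\lambda$ be the multipartition whose $i$-th component has $n$ rows of length $i$. The multiplicity of its Specht module in the tensor space is the number of $m$-tuples of semistandard tableaux of shape $\lambda$ with entries at most $n$ \cite[Cor.~4.15]{DJM}. This number is one.

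We thus obtain a one-dimensional representation $\chi$ of $\sS_{\mathbf y}(n,r)$ over the fraction field. It takes values in $\scR$, since the algebra is a finite $\scR$-module and $\scR$ is integrally closed. The $K_i$ are sent to powers of $v$. The $E_i,F_i$ are sent to zero, since they have nonzero weight. The central element $p_s$ acts by the corresponding power sum of the residues of $\lambda$:
\begin{equation}\label{ps}
\chi(p_s)=\frac{q^{-sn}-1}{(q^s-1)(q^{-s}-1)}\sum_{i=1}^my_i^s(q^{si}-1)\qquad(s\ne0).
\end{equation}

Since $2t+2\le m$, we may define $a_1,\ldots,a_m\in\scK$ by
$$a(x)=\sum_{i=1}^ma_ix^i=x\prod_{s=-t}^{t}(x-q^s).$$
Specialise $y_i\mapsto1+\varepsilon a_i$, where $\varepsilon^2=0$. As $\sum_ia_i=a(1)=0$, the polynomial $\prod_i(z-y_i)$ becomes $(z-1)^m$. By base change, $\chi$ induces a $\scK$-algebra homomorphism
$$\sS_{(1,\ldots,1)}(n,r)\longrightarrow\scK[\varepsilon].$$
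By \eqref{ps}, the coefficient of $\varepsilon$ in the image of $p_s$ is a nonzero scalar times $a(q^s)$. It vanishes for $0<|s|\le t$, but not for $s=t+1$. Hence the image of $\xi^{(t)}_{r,\bfm}$ is mapped into $\scK$ and does not contain $p_{t+1}$.
\end{proof}

\begin{Rem}
In \cite[Rems 6.4(2)]{DDY}, the smaller algebra $\bfU_v(\gl_n)\ot\scK[\mathsf c_s^\pm\mid s\le t]$ is suggested as a possible cyclotomic quantum $\gl_n$. For $m,n\ge2$ it does not map onto $\sS_\bfm(n,2)$, whatever the value of $t$. Indeed, cutting its image by the idempotent of weight $(1,1,0,\ldots,0)$ gives an algebra generated by $T_1$ and central elements. This is commutative, whereas the corresponding subalgebra $\sH_\bfm(2)$ of $\sS_\bfm(n,2)$ is not. By Theorems \ref{coideal} and \ref{duality}, the finite type algebra that plays this role is $\Ui\subseteq\bfU_v(\gl_{mn})$.
\end{Rem}

\end{document}
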